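\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{mathptmx}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Castelnuovo polytopes via a Cauchy--Davenport inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice polytope is Castelnuovo when the sectional genus of its polarized
toric variety is as large as Fujita's bound allows. Tsuchiya described these
polytopes in terms of their $h^*$-vectors. His proof depends on a lower bound
theorem of Hofscheier, Katth\"an and Nill, which in turn depends on Bertini
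theorems and on a uniform position principle in weighted projective space.
We give a short proof of Tsuchiya's theorem, the lower bound included, in which
these tools are replaced by a count of transcendence degrees and a few lines of
linear algebra. The same argument shows that Castelnuovo polytopes are IDP.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,L)$ be a \textit{polarized variety} of dimension $n\geq 1$, that is, a
complex projective variety together with an ample line bundle. Expand its
Hilbert polynomial as
\[
\chi(tL)=\sum_{j=0}^n \chi_j\binom{t+j-1}{j}.
\]
The number $g(X,L)=1-\chi_{n-1}$ is the \textit{sectional genus}, and
$\Delta=L^n+n-h^0(L)$ is the \textit{$\Delta$-genus}. Castelnuovo's bound for
the genus of a curve has the following counterpart in every dimension.

\begin{Theorem}[{\cite[Theorem 16.3]{Fujita}}]\label{thm:fujita}
Suppose that $L$ is basepoint free, that $h^0(L)\geq n+2$, and that $L$ maps
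$X$ birationally onto its image. Put
$m=\lfloor (L^n-1)/(L^n-\Delta-1)\rfloor$. Then $g(X,L)$ is at most
\[
\pi(X,L):=m\Delta-\binom{m}{2}(L^n-\Delta-1).
\]
\end{Theorem}

One calls $(X,L)$ \textit{Castelnuovo} if these hypotheses hold and
$g(X,L)=\pi(X,L)$, and also, by convention, if $(X,L)=(\PP^n,\Oc(1))$.

Polarized toric varieties come from full-dimensional \textit{lattice polytopes}
$\Pc\subset\RR^n$, the convex hulls of finite subsets of $\ZZ^n$, and $\Pc$ is
said to be \textit{Castelnuovo} when its variety is. The \textit{$h^*$-vector}
$(h^*_0,\ldots,h^*_n)$ of $\Pc$ is given by
\[
\sum_{j\geq 0}|j\Pc\cap\ZZ^n|\,t^j
=\frac{h^*_0+h^*_1t+\cdots+h^*_nt^n}{(1-t)^{n+1}}.
\]
Its entries are nonnegative integers whose sum is the normalized volume
$\Vol(\Pc)$. Moreover $h^*_0=1$, $h^*_1=|\Pc\cap\ZZ^n|-n-1$, and $h^*_n$ counts
the interior lattice points (see \cite{BR}). We write $\deg(\Pc)$ for the
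degree of the numerator. The polytope is \textit{spanning} if $\Pc\cap\ZZ^n$
generates $\ZZ^n$ as an affine lattice.

Kawaguchi treated the polytopes with $h^*_n>0$. (A step missing from his proof
is supplied in \cite{Tsuchiya}.)

\begin{Theorem}[{\cite[Theorem 1.3]{Kawaguchi}}]\label{thm:kawaguchi}
A full-dimensional lattice polytope in $\RR^n$ with an interior lattice point
is Castelnuovo exactly when $h^*_j=h^*_1$ for $2\leq j\leq n-1$.
\end{Theorem}

These are the equality cases of Hibi's lower bound theorem \cite{Hibi}, which
Hofscheier, Katth\"an and Nill extended as follows.

\begin{Theorem}[{\cite[Corollary 1.6]{HKN}}]\label{thm:lower}
A full-dimensional spanning lattice polytope $\Pc$ satisfies $h^*_j\geq h^*_1$
for $1\leq j<\deg(\Pc)$.
\end{Theorem}

From this, Tsuchiya obtained the complete characterization. A new proof of it
is the purpose of this paper.

\begin{Theorem}[{\cite[Theorem 1.5]{Tsuchiya}}]\label{main}
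A full-dimensional lattice polytope $\Pc\subset\RR^n$ of degree $s$ is
Castelnuovo if and only if it is spanning and
\begin{equation}\label{eq:shape}
h^*_j=h^*_1\quad(2\leq j\leq s-1),\qquad h^*_s\leq h^*_1.
\end{equation}
\end{Theorem}

For $s=0$ condition \eqref{eq:shape} has to be read as empty. This concerns only
the unimodular simplex, which is Castelnuovo by convention and is set aside in
the proofs of \cite{Tsuchiya}.

The argument in \cite{Tsuchiya} splits each implication into two cases according
to the value of $m$, and takes Theorem \ref{thm:lower} as given. That theorem
carries most of the weight. Its proof in \cite{HKN} follows Stanley
\cite{Stanley91}: one cuts down to a curve by Bertini theorems for semistandard
graded rings, and then extends Harris's uniform position principle
\cite{Harris} to curves in weighted projective space.

We use no Bertini theorem and no general or uniform position theorem, and we
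assume none of Theorems \ref{thm:fujita}--\ref{thm:lower}. Instead, we realize
the sums $h^*_0+\cdots+h^*_j$ as dimensions of subspaces in a field extension
that has no intermediate fields. A Cauchy--Davenport inequality for such
subspaces gives Theorem \ref{thm:lower}, and a single identity then gives both
implications of Theorem \ref{main}. Apart from basic field theory and the
dictionary between polytopes and toric varieties, we quote only Noether
normalization and Hochster's theorem that Ehrhart rings are Cohen--Macaulay.
Both hold whether or not $\Pc$ is spanning, and both are also needed in
\cite{HKN}.

The ingredients have precedents, and our contribution is to combine them.
Writing Castelnuovo's bound as a sum over degrees is classical
\cite[Chapter III, \S 2]{ACGH}, and Hochster's theorem enters as it does in
\cite{Stanley91,HKN}. Lemma \ref{lem:primitive} is an algebraic form of the
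familiar proof that the monodromy of a general linear section is doubly
transitive; see \cite{Harris}, and \cite{Esterov} for sparse polynomial systems.
Lemma \ref{lem:CD} is a special case of the linear Kneser theorem of Hou, Leung
and Xiang \cite{HLX}, and we prove it by the usual linear version of Dyson's
transform (compare \cite{EL}). Couvreur and Z\'emor \cite{CZ} have applied the
linear Kneser theorem to a function field in one variable over a rational
subfield, in order to prove an analogue of Freiman's $3k-4$ theorem.

Section \ref{sec:genus} contains the identity, and Section \ref{sec:proof} the
proof of Theorem \ref{main}. In Section \ref{sec:idp} we apply the method to the
integer decomposition property.

\section{Sectional genus}\label{sec:genus}

From now on $\Pc\subset\RR^n$ is a full-dimensional lattice polytope, translated
so that $0\in\Pc$, and $(X,L)$ is its polarized toric variety. Thus $\Pc$ is
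spanning precisely when $\Pc\cap\ZZ^n$ generates the group $\ZZ^n$. We set
\[
d=\Vol(\Pc),\qquad s=\deg(\Pc),\qquad r=h^*_1,\qquad H_j=h^*_0+\cdots+h^*_j,
\]
where $h^*_j=0$ for $j>n$. Then $H_j<d$ for $j<s$, and $H_j=d$ for $j\geq s$.

We need the following standard facts (see \cite{CLS}). The bundle $L$ is
basepoint free, $L^n=d$, $h^0(L)=r+n+1$, and $\chi(tL)=|t\Pc\cap\ZZ^n|$ for
integers $t\geq 0$. On the torus $(\CC^*)^n$, the morphism defined by $L$ is
$x\mapsto[x^a]_{a\in\Pc\cap\ZZ^n}$.

\begin{Lemma}[{cf.\ \cite[Proposition 2.11]{HKN}}]\label{lem:birational}
The bundle $L$ maps $X$ birationally onto its image if and only if $\Pc$ is
spanning.
\end{Lemma}

\begin{proof}
If $\Pc$ is spanning, each coordinate $x_i$ is a product of integer powers of
the ratios $x^a/x^0$, and this gives a rational inverse. If not, a nontrivial
character of $\ZZ^n/\langle\Pc\cap\ZZ^n\rangle$ is a point $\zeta\neq 1$ of the
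torus with $\zeta^a=1$ for all $a\in\Pc\cap\ZZ^n$. Then $x$ and $\zeta x$ always
have the same image.
\end{proof}

\begin{Lemma}\label{lem:defect}
If $r\geq 1$, then
\[
\pi(X,L)-g(X,L)=\sum_{j\geq 1}\bigl(H_j-\min\{d,\,1+jr\}\bigr).
\]
\end{Lemma}

\begin{proof}
We have $\chi(tL)=\sum_i h^*_i\binom{t+n-i}{n}$, and $\binom{t+n-i}{n}$ agrees
with $\binom{t+n-1}{n}+(1-i)\binom{t+n-2}{n-1}$ up to terms of degree less than
$n-1$. This gives Kawaguchi's formula \cite{Kawaguchi}
\[
g(X,L)=\sum_{i\geq 1}(i-1)h^*_i=\sum_{j\geq 1}(d-H_j).
\]
Next, $\Delta=d-1-r$ and $m=\lfloor (d-1)/r\rfloor$, so
\[
\pi(X,L)=\sum_{j=1}^m(d-1-jr)=\sum_{j\geq 1}\bigl(d-\min\{d,\,1+jr\}\bigr).
\]
Subtract the first formula from the second.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Let $A=(\Pc\cap\ZZ^n)\setminus\{0\}$. Take independent indeterminates
$x=(x_1,\ldots,x_n)$ and $c=(c_{ia})$, where $1\leq i\leq n$ and $a\in A$, and
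put
\[
k=\QQ(c),\qquad f_i=\sum_{a\in A}c_{ia}x^a,\qquad
F=k(f_1,\ldots,f_n)\ \subset\ K=k(x).
\]
For $j\geq 0$, let $E_j$ be the $k$-span and $U_j$ the $F$-span in $K$ of the
monomials $x^a$ with $a\in j\Pc\cap\ZZ^n$. For $F$-subspaces $U,V\subset K$, we
write $UV$ for the span of all products $uv$ with $u\in U$ and $v\in V$. Clearly
$U_iU_j\subset U_{i+j}$.

First we compute the dimensions of these spaces.

\begin{Lemma}\label{lem:dim}
One has $\dim_F U_j=H_j$ for all $j\geq 0$. If $\Pc$ is spanning, then $U_s=K$,
and so $[K:F]=d$.
\end{Lemma}

\begin{proof}
The Ehrhart ring $R=\bigoplus_{j\geq0}E_jz^j\subset K[z]$ is a graded domain of
dimension $n+1$, finite over its subalgebra generated in degree one. By Noether
normalization, $n$ general linear combinations of the elements $x^az$
$(a\in A)$ form a system of parameters of $R/zR$. Here ``general'' means that the
coefficient matrix avoids a proper closed set defined over $\QQ$, as the matrix
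of indeterminates $c$ does. Hence $z,f_1z,\ldots,f_nz$ is a homogeneous system of
parameters of $R$.

By Hochster's theorem \cite[Theorem 1]{Hochster}, $R$ is Cohen--Macaulay.
Equivalently, it is a finite free module over the polynomial ring generated by
any homogeneous system of parameters \cite[Chapter I, \S 5]{StanleyBook}. Choose
a homogeneous basis $\{w_\nu z^{e_\nu}\}$ of $R$ over $k[z,f_1z,\ldots,f_nz]$,
with $w_\nu\in E_{e_\nu}$. Comparing Hilbert series, we see that exactly $h^*_j$
of the degrees $e_\nu$ are equal to $j$. Reading off the part of degree $j$, we
find that
\begin{equation}\label{eq:basis}
\{\,w_\nu f^\alpha : \alpha\in\ZZ_{\geq0}^n,\ e_\nu+|\alpha|\leq j\,\}
\quad\text{is a $k$-basis of $E_j$.}
\end{equation}
As this holds for all $j$, the $w_\nu$ are linearly independent over
$k[f_1,\ldots,f_n]$, hence over $F$. Those with $e_\nu\leq j$ span $U_j$, so
$\dim_FU_j=H_j$.

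In particular $U_sU_s\subset U_{2s}=U_s$. Thus $U_s$ is a finite-dimensional
$F$-subalgebra of $K$, hence a field, and it contains $x^a$ for all $a\in A$. If
$A$ generates $\ZZ^n$, this field is $K$.
\end{proof}

Next we show that no field lies strictly between $F$ and $K$.

\begin{Lemma}\label{lem:primitive}
If $\Pc$ is spanning, then $F(v)=K$ for every $v\in K\setminus F$.
\end{Lemma}

\begin{proof}
Let $\sigma\colon K\to\overline K$ be an $F$-embedding other than the inclusion,
and let $y=\sigma(x)$. Since $\sigma$ fixes $c$ and the $f_i$,
\begin{equation}\label{eq:fibre}
\sum_{a\in A}c_{ia}(x^a-y^a)=0\qquad(1\leq i\leq n).
\end{equation}
As $y\neq x$ and $A$ generates $\ZZ^n$, there is $b\in A$ with $x^b\neq y^b$.
Solving \eqref{eq:fibre} for $c_{1b},\ldots,c_{nb}$ shows that the field $K(y)$
is generated over $\QQ$ by the $n|A|+n$ elements
\[
x_1,\ldots,x_n,\qquad y_1,\ldots,y_n,\qquad c_{ia}\quad(1\leq i\leq n,\ a\neq b).
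\]
Its subfield $K$ already has transcendence degree $n|A|+n$, so these elements are
algebraically independent. In particular $x^a\neq y^a$ for \emph{every} $a\in A$,
and we may use the same $b$ for all $\sigma$.

Let $\tau$ be another such embedding, and let $y'=\tau(x)$. By algebraic
independence, there is an isomorphism $\varphi\colon K(y)\to K(y')$ that sends $y$
to $y'$ and fixes $x$ and all $c_{ia}$ with $a\neq b$. By \eqref{eq:fibre} for $y$
and for $y'$, it fixes the $c_{ib}$ too. So $\varphi$ is the identity on $K$, and
$\tau=\varphi\sigma$. Therefore any element of $K$ fixed by $\sigma$ is fixed by
$\tau$.

Now $K/F$ is finite and separable. If $F(v)\neq K$, then $v$ is fixed by some
$F$-embedding other than the inclusion. It is then fixed by all of them, so
$v\in F$.
\end{proof}

Such extensions behave like cyclic groups of prime order in the
Cauchy--Davenport theorem.

\begin{Lemma}[{cf.\ \cite{HLX}}]\label{lem:CD}
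Let $\Pc$ be spanning, and let $U,V\subset K$ be nonzero $F$-subspaces with
$UV\neq K$. Then
\[
\dim_F UV\geq\dim_F U+\dim_F V-1.
\]
\end{Lemma}

\begin{proof}
We use induction on $\dim V$, the case $\dim V=1$ being clear. Let
$\dim V\geq 2$. After dividing $V$ by one of its nonzero elements, we may assume
that $1\in V$, so that $U\subset UV\neq K$. Pick $v\in V\setminus F$. Since
$F[v]=K$ by Lemma \ref{lem:primitive} and $0\neq U\neq K$, there is $u\in U$ with
$uv\notin U$. Put
\[
U'=U+uV,\qquad V'=V\cap u^{-1}U.
\]
Then $U'V'\subset UV$, and $\dim U'+\dim V'=\dim U+\dim V$ because
$uV'=U\cap uV$. Since $1\in V'$ and $v\notin V'$, the induction hypothesis applies
to $U'$ and $V'$ and gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
For $1\leq j<s$, Lemma \ref{lem:dim} gives $U_1U_{j-1}\subset U_j\neq K$. Hence
$H_j\geq H_1+H_{j-1}-1$ by Lemma \ref{lem:CD}, that is, $h^*_j\geq h^*_1$.
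\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lem:birational}, a Castelnuovo polytope is spanning, so we may
assume throughout that $\Pc$ is spanning. If $r=0$, its $n+1$ lattice points form
an affine basis of $\ZZ^n$. Then $(X,L)=(\PP^n,\Oc(1))$ and $s=0$, and there is
nothing to prove.

If $r\geq 1$, the hypotheses of Theorem \ref{thm:fujita} hold, so $\Pc$ is
Castelnuovo if and only if the sum in Lemma \ref{lem:defect} is zero. Every term
of that sum is nonnegative, since $H_j\geq 1+jr$ for $j<s$ by Theorem
\ref{thm:lower}, and $H_j=d$ for $j\geq s$. Thus $\Pc$ is Castelnuovo if and only
if
\begin{equation}\label{eq:minimal}
H_j=\min\{d,\,1+jr\}\qquad\text{for all }j\geq 1.
\end{equation}
For $j<s$, where $H_j<d$, these equations say that
$h^*_1=\cdots=h^*_{s-1}=r$. Given this, the equations for $j\geq s$ say that
$d=1+(s-1)r+h^*_s\leq 1+sr$, that is, $h^*_s\leq r$. So \eqref{eq:minimal} is
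equivalent to \eqref{eq:shape}.
\end{proof}

This completes the proof of the main theorem. Kawaguchi's theorem follows by a
comparison of volumes like the one in \cite[Section 3.2]{KY}.

\begin{proof}[Proof of Theorem \ref{thm:kawaguchi}]
Here $s=n$, and $h^*_n\leq h^*_1$ because $\Pc$ has at least $n+1$ vertices. By
Theorem \ref{main}, it remains to see that $\Pc$ is spanning if $h^*_j=h^*_1$ for
$2\leq j\leq n-1$. Let $\Pc'$ be $\Pc$ regarded in the lattice generated by $A$,
and let $q$ be the index of that lattice. Then $\Pc'$ is spanning and has the
same $h^*_1$ and $h^*_n$ as $\Pc$. Theorem \ref{thm:lower} gives
\[
\Vol(\Pc')\geq 1+(n-1)h^*_1+h^*_n=\Vol(\Pc)=q\Vol(\Pc'),
\]
so $q=1$.
\end{proof}

\section{An application of the method}\label{sec:idp}

A lattice polytope $\Pc$ has the \textit{integer decomposition property}, or is
\textit{IDP}, if $j\Pc\cap\ZZ^n$ is the $j$-fold sumset of $\Pc\cap\ZZ^n$ for each
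$j\geq 1$. Tsuchiya derived the criterion below from Fujita's theorem that the
line bundle of a Castelnuovo variety is normally generated. It can also be read
off from Section \ref{sec:proof}.

\begin{Theorem}[{\cite[Theorem 4.1]{Tsuchiya}}]
A full-dimensional spanning lattice polytope satisfying \eqref{eq:shape} is IDP.
\end{Theorem}

\begin{proof}
Fix $j\geq 1$. By Lemma \ref{lem:CD} and \eqref{eq:minimal},
\[
\dim_FU_1U_{j-1}\geq\min\{d,\,H_{j-1}+r\}=H_j,
\]
so $U_1U_{j-1}=U_j$. Let $M\subset E_j$ be the $k$-span of the products of an
element of $E_1$ with an element of $E_{j-1}$. It contains
$N=E_{j-1}+\sum_if_iE_{j-1}$, which lies in $U_{j-1}$ and, by \eqref{eq:basis}, has
codimension $h^*_j$ in $E_j$. Since $M$ spans $U_j$ over $F$,
\[
\dim_kM/N\geq\dim_FU_j/U_{j-1}=h^*_j.
\]
Hence $M=E_j$. Comparing monomials, we see that every lattice point of $j\Pc$ is
the sum of a lattice point of $\Pc$ and one of $(j-1)\Pc$. Induction on $j$
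finishes the proof.
\end{proof}

\end{document}
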